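\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\ve}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bff}{\mathbf f}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bz}{\mathbf z}
\newcommand{\bk}{\mathbf k}
\newcommand{\bR}{\mathbf R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\vd}[2]{\frac{\delta #1}{\delta #2}}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Hamiltonian structure for water waves with arbitrary vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

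\begin{abstract}
We show that the equations for periodic water waves with arbitrary vorticity, in two or three dimensions and with a surface that may overturn, split globally into a canonical Hamiltonian pair on the surface and a Lie--Poisson equation on a fixed domain. We also prove that near the state of rest no change of variables brings them to canonical form, whatever the Hamiltonian.
\end{abstract}

\maketitle

\section{Introduction}

Much of the modern theory of water waves rests on Zakharov's observation \cite{Z} that, for irrotational flow, the elevation of the surface and the trace of the velocity potential are canonical variables, with the energy as Hamiltonian; see also \cite{BO, CS}. Waves that ride on a sheared current are not irrotational, and it is natural to ask how much of this structure they retain.

For two-dimensional flows of constant vorticity, Constantin, Ivanov and Prodanov \cite{CIP} obtained Hamilton's equations up to one extra term. Wahl\'en \cite{W} removed that term by a change of variables, and his canonical coordinates are now the starting point of normal form theory for these waves \cite{BMM}. Related formulations cover layers of constant vorticity \cite{CIM}, uneven beds \cite{Pas}, point vortices \cite{RW} and overturning irrotational waves \cite{Cr, Ri}. For general vorticity, Lewis, Marsden, Montgomery and Ratiu \cite{LMMR} found a non-canonical Poisson bracket, and Castro and Lannes \cite{CL} gave a formally Hamiltonian system for the elevation, a surface potential and the vorticity. In these brackets the surface is coupled to a field defined on the unknown domain. Ionescu-Kruse and Ivanov \cite{II} discuss the resulting difficulties in diagonalizing the bracket and in finding canonical variables. Clebsch potentials \cite{CB} are canonical, but they add unknowns that the flow does not determine.

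The aim of this paper is to remove the restriction on the vorticity from the results of \cite{CIP, W}, and to determine how canonical the outcome can be. Theorem \ref{main} gives a global change of variables after which the bracket is the sum of Zakharov's bracket and the Lie--Poisson bracket of a \emph{fixed} slab, with no cross terms. It holds in two and three dimensions, for any vorticity and circulation, over an uneven bed, and for overturning surfaces. For a two-dimensional wave $y=\eta(x)$ over the bed $y=0$, with velocity $(u_1,u_2)$ and vorticity $\omega$, the variable $\zeta$ conjugate to $\eta$ is given by
$$
\zeta_x=(u_1+\eta_x u_2)\big|_{y=\eta}+\frac1\eta\int_0^\eta y\,\omega\,dy+\text{const}
$$
(Theorem \ref{plane}). For constant $\omega$ this is Wahl\'en's variable. If the vorticity is strictly monotone in the vertical direction and constant on each boundary, the whole Hamiltonian operator can be made constant (Theorem \ref{mono}). One would like a constant operator for all flows. Theorem \ref{nogo} shows that there is none, even locally, and even if the bracket and the Hamiltonian may be chosen freely.

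The idea behind Theorem \ref{main} comes from finite-dimensional mechanics, where a trivialization of a principal bundle splits the reduced cotangent bundle into a canonical and a Lie--Poisson factor; see \cite{MMR}. The bundle relevant to free boundaries was identified in \cite{LMMR}, where it is treated by means of a connection with curvature. We construct a global trivialization for which the conjugate variable is a smooth function, and we verify the splitting directly. The level-line variables of Theorem \ref{mono} are known for flows without a free surface; see \cite{V, ZP} and the related transformations in \cite{MV}. Throughout we deal with smooth flows, and we do not address well-posedness.

\section{Preliminaries}

Let $n\in\{2,3\}$ and let $\T$ be a product of $n-1$ circles, the first of length $L$. Points of $\T\times\R$ are written $(x,y)$, with the $y$-axis pointing upwards. The bed is $B=\{y=b(x)\}$, where $b\in C^\infty(\T)$. Let $\cS'$ be the set of smooth embedded hypersurfaces of $\{y>b(x)\}$ that are isotopic there to a horizontal one. These need not be graphs. For $S\in\cS'$ let $\Omega=\Omega_S$ be the compact region between $B$ and $S$, with outward unit normal $\bn$, and let $\kappa$ be the sum of the principal curvatures of $S$. Functions and fields are smooth up to the boundary. Maps between Fr\'echet spaces are smooth in the sense of \cite{Ham}.

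A \emph{state} is a surface $S$ together with a divergence-free field $\bu$ on $\Omega_S$ that is tangent to $B$. The governing equations for a curve of states are
\begin{equation}\label{euler}
\begin{cases}
\bu_t+\bu\cdot\nabla\bu=-\nabla P-g\be_y &\text{in }\Omega,\\
\nu=\bu\cdot\bn,\qquad P=P_{atm}+\sigma\kappa &\text{on } S.
\end{cases}
\end{equation}
Here $\nu$ is the normal velocity of $S$, the pressure $P$ is periodic, $g>0$ is the acceleration of gravity and $\sigma\ge0$ is the coefficient of surface tension. The total energy is
$$
H=\int_\Omega\Big(\frac{|\bu|^2}{2}+gy\Big)+\sigma\,\mathrm{area}(S).
$$
Since the volume is conserved, we fix $h>0$ and only consider states with $S$ in
$$
\cS=\{S\in\cS':\ \mathrm{vol}\,\Omega_S=h\,|\T|\}.
$$

With the $C^\infty$ topology, $\cS'$ is a connected, separable, metrizable Fr\'echet manifold (see \cite{Ham} and \cite[\S44]{KM}). We use the following coordinates on it. A \emph{chart} is a volume-preserving embedding $\Theta$ of a region $\{y_-(x)<y<y_+(x)\}$ into $\{y>b(x)\}$. It describes the surfaces $S=\Theta(\{y=\eta(x)\})$, with the fluid on the side $y<\eta$. For graphs $\Theta$ is the identity. Every surface lies in a chart: take normal coordinates around it and reparametrize each normal line so that the Jacobian becomes one. A variation $\delta\eta$ and its normal velocity $\nu$ sweep out the same volume, so that
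\begin{equation}\label{flux}
\nu\,dS=\delta\eta\,dx .
\end{equation}
In particular $\cS$ is obtained by fixing the mean of $\eta$. We regard functions on $S$ as functions of $x\in\T$, and write $\langle\zeta,\delta\eta\rangle=\int_\T\zeta\,\delta\eta\,dx=\int_S\zeta\nu\,dS$. The smooth cotangent space of $\cS$ is $C^\infty(S)/\R$, which we identify in a chart with the functions of zero mean.

Let $\Sigma=\T\times[0,h]$, with coordinates $(X,Y)$. We denote by $\g$ the Lie algebra of divergence-free fields on $\Sigma$ tangent to $\partial\Sigma$, and by $\g^*$ the space of one-forms on $\Sigma$ modulo exact ones. The pairing is $\langle\mu,\bv\rangle=\int_\Sigma\mu(\bv)$. If $\bv^\flat$ is the one-form associated with $\bv$, then $\bv\mapsto[\bv^\flat]$ is an isomorphism $\g\to\g^*$, by the Helmholtz decomposition. The Lie derivative $\cL_\bv$ is well defined on $\g^*$.

\section{The Hamiltonian formulation}

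Suppose that for each $S\in\cS$ we are given a volume-preserving diffeomorphism $\Phi=\Phi_S:\Sigma\to\Omega_S$ that maps $\{Y=0\}$ to $B$ and depends smoothly on $S$. A variation $\delta\eta$ of the surface then produces the field
$$
W\delta\eta=(\delta\Phi)\circ\Phi^{-1}\quad\text{on }\Omega .
$$
This field is divergence free, tangent to $B$, and has normal component $\nu$ on $S$. We call $S\mapsto\Phi_S$ a \emph{flattening} if, for every smooth field $\bu$ on $\Omega$, there is a smooth function $W^*\bu$ of zero mean, depending smoothly on $S$ and $\bu\circ\Phi$, such that
$$
\int_\Omega \bu\cdot W\delta\eta=\langle W^*\bu,\delta\eta\rangle\qquad\text{for all $\delta\eta$ of zero mean.}
$$
By the divergence theorem,
\begin{equation}\label{grad}
W^*\nabla\varphi=\varphi|_S\quad\text{modulo constants.}
\end{equation}

\begin{proposition}\label{flat}
There exists a flattening defined on all of $\cS$.
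\end{proposition}

The proof is given in Section 4, and an explicit flattening for two-dimensional graphs in Section 5. Having fixed a flattening, we associate with a state the variables
\begin{equation}\label{vars}
\zeta=W^*\bu\in C^\infty(S)/\R,\qquad \mu=[\Phi^*\bu^\flat]\in\g^* .
\end{equation}
They do not depend on the chart. We can now state our main result.

\begin{theorem}\label{main}
The map $(S,\bu)\mapsto(S,\zeta,\mu)$ is a diffeomorphism from the space of all states onto the product of the smooth cotangent bundle of $\cS$ with $\g^*$. In these variables the energy has smooth variational derivatives, and in every chart the governing equations \eqref{euler} are equivalent to the Hamiltonian system
\begin{equation}\label{ham}
\eta_t=\vd H\zeta,\qquad \zeta_t=-\vd H\eta,\qquad \mu_t=-\cL_{\delta H/\delta\mu}\,\mu .
\end{equation}
\end{theorem}

\begin{remark}
If $\bu=\nabla\varphi$, then $\mu=0$ and $\zeta=\varphi|_S$, and \eqref{ham} is Zakharov's system. More generally, the third equation disappears whenever $\mu$ is annihilated by all $\cL_\bv$. For $n=2$ this means that the vorticity is constant.
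\end{remark}

In \eqref{ham} the derivatives with respect to $\eta$ and $\zeta$ have zero mean, and $\delta H/\delta\mu\in\g$. The system is Hamiltonian for the bracket
\begin{equation}\label{bracket}
\{G,F\}=\Big\langle\vd G\eta,\vd F\zeta\Big\rangle-\Big\langle\vd G\zeta,\vd F\eta\Big\rangle
+\Big\langle\mu,\Big[\vd F\mu,\vd G\mu\Big]\Big\rangle ,
\end{equation}
where $[\bv,\bw]=\bv\cdot\nabla\bw-\bw\cdot\nabla\bv$. This is the direct sum of the canonical bracket and the Lie--Poisson bracket of an ideal fluid in the rigid container $\Sigma$. Waves and vorticity interact only through $H$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $S$ and $\mu$. Let $\bu_0$ be the field on $\Omega$ for which $\Phi^*\bu_0^\flat$ is the representative of $\mu$ given by the Helmholtz decomposition. The states with these $S$ and $\mu$ are the fields $\bu=\bu_0+\nabla\varphi$ with
$$
\Delta\varphi=-\dive\bu_0\ \text{ in }\Omega,\qquad \partial_\bn\varphi=-\bu_0\cdot\bn\ \text{ on }B .
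$$
By \eqref{grad}, prescribing $\zeta$ amounts to prescribing $\varphi|_S=\zeta-W^*\bu_0$ up to a constant. This mixed boundary-value problem has a unique smooth solution, which depends smoothly on the data and on the domain. The first assertion follows.

Next we derive two identities for an arbitrary family of states depending smoothly on two parameters $t$ and $\ve$. Derivatives of $\bu$ with respect to the parameters are taken at a fixed point of space. Put
$$
\ba=W\eta_t,\qquad \bw=W\eta_\ve,\qquad D_t=\partial_t+\ba\cdot\nabla,\qquad D_\ve=\partial_\ve+\bw\cdot\nabla .
$$
Since $\Phi$ preserves volume, $\partial_t\int_\Omega=\int_\Omega D_t$, and likewise for $\ve$. The equality $\Phi_{\ve t}=\Phi_{t\ve}$ reads $D_t\bw=D_\ve\ba$. We differentiate $\langle\zeta,\eta_t\rangle=\int_\Omega\bu\cdot\ba$ in $\ve$ and $\langle\zeta,\eta_\ve\rangle=\int_\Omega\bu\cdot\bw$ in $t$. Subtracting, we get
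\begin{equation}\label{one}
\langle\zeta_\ve,\eta_t\rangle-\langle\zeta_t,\eta_\ve\rangle=\int_\Omega\big(D_\ve\bu\cdot\ba-D_t\bu\cdot\bw\big).
\end{equation}
At given values of the parameters, let $\bff$ be a divergence-free field, tangent to $B$, with $\bff\cdot\bn=\ba\cdot\bn$ on $S$. Then $\bv=\bff-\ba$ is tangent to $\partial\Omega$, so its pull-back $\hat\bv=\Phi^*\bv$ belongs to $\g$. Differentiating $\Phi^*\bu^\flat$ and integrating by parts gives
\begin{equation}\label{two}
\langle\mu_\ve,\hat\bv\rangle=\int_\Omega\big(D_\ve\bu\cdot\bv+\bu\cdot(\bv\cdot\nabla\bw)\big)
=\int_\Omega\big(D_\ve\bu\cdot\bv-\bw\cdot(\bv\cdot\nabla\bu)\big).
\end{equation}
Define $\bR$ by $\bR^\flat=\bu^\flat_t+\iota_\bff\,d\bu^\flat$, that is,
$$
\bR\cdot\bw=(\bu_t+\bff\cdot\nabla\bu)\cdot\bw-(\bw\cdot\nabla\bu)\cdot\bff .
$$
The sum of \eqref{one} and \eqref{two} is our first identity,
\begin{equation}\label{key}
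\langle\zeta_\ve,\eta_t\rangle-\langle\zeta_t,\eta_\ve\rangle+\langle\mu_\ve,\hat\bv\rangle=\int_\Omega(\bu_\ve\cdot\bff-\bR\cdot\bw).
\end{equation}
The second follows from $\partial_t(\Phi^*\bu^\flat)=\Phi^*(\bu^\flat_t+\cL_\ba\bu^\flat)$ and Cartan's formula:
\begin{equation}\label{lie}
\mu_t+\cL_{\hat\bv}\mu=[\Phi^*(\bu_t^\flat+\cL_\bff\bu^\flat)]=[\Phi^*\bR^\flat].
\end{equation}

Now let $F$ be a functional whose first variation has the form
\begin{equation}\label{var}
F_\ve=\int_\Omega\bu_\ve\cdot\bff+\int_S\beta\,\bw\cdot\bn\,dS,
\end{equation}
with $\bff$ and $\beta$ smooth, and $\bff$ divergence free and tangent to $B$. The energy is of this type, with
$$
\bff=\bu,\qquad \beta=\tfrac12|\bu|^2+gy+\sigma\kappa .
$$
Through a given state take any curve whose surface has normal velocity $\bff\cdot\bn$ at that instant. Add to it $\ve$ times an arbitrary variation of $(\eta,\zeta,\mu)$. Then \eqref{key} and \eqref{var} yield
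$$
F_\ve=\langle\zeta_\ve,\eta_t\rangle+\langle\mu_\ve,\hat\bv\rangle+\langle W^*\bR+\beta-\zeta_t,\eta_\ve\rangle .
$$
Hence $F$ has the smooth variational derivatives
\begin{equation}\label{derivs}
\vd F\zeta=\eta_t,\qquad\vd F\mu=\hat\bv,\qquad \vd F\eta=W^*\bR+\beta-\zeta_t\quad\text{modulo constants.}
\end{equation}
Choosing a straight line as the curve, we see that they depend smoothly on the state when $\bff$ and $\beta$ do.

Consider finally an arbitrary curve of states, and the system \eqref{ham} with $F$ in place of $H$. By \eqref{derivs}, the first equation says that the normal velocity of the surface is $\bff\cdot\bn$. If it holds, \eqref{lie} and \eqref{derivs} apply to the curve itself. The third equation then says that $\bR=-\nabla p$ for some function $p$. Given this, the second says by \eqref{grad} that $p-\beta$ is constant on $S$. As $p$ is determined only up to a function of time, the system is equivalent to
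\begin{equation}\label{gen}
\nu=\bff\cdot\bn\ \text{ on }S,\qquad \bR=-\nabla p\ \text{ in }\Omega,\qquad p=\beta\ \text{ on }S .
\end{equation}
For $F=H$ we have $\bR=\bu_t+\bu\cdot\nabla\bu-\frac12\nabla|\bu|^2$. With $P=P_{atm}+p-\frac12|\bu|^2-gy$, the system \eqref{gen} is exactly \eqref{euler}.
\end{proof}

\begin{remark}
Let $G$ be a second functional of the type \eqref{var}, with derivatives $\bff'$ and $\beta'$. Computing its rate of change from \eqref{gen}, we find
$$
\{G,F\}=\int_\Omega d\bu^\flat(\bff',\bff)+\int_S(\beta'\,\bff-\beta\,\bff')\cdot\bn\,dS .
$$
This is the bracket of \cite{LMMR}. Thus \eqref{vars} transforms that bracket globally into the direct sum \eqref{bracket}.
\end{remark}

\section{Flattening the fluid domain}

For $n=3$ we need two results from topology. The first is Hatcher's theorem \cite[Theorem 1(a)]{Hat}. Let $M$ be a compact, connected, orientable, irreducible three-manifold. Let $S\ne S^2$ be a closed, connected, orientable surface in its interior, with $\pi_1S\to\pi_1M$ injective, which is not the fibre of a surface bundle structure on $M$. Then the space of subsurfaces of $M$ diffeomorphic to $S$ has $\pi_i=0$ at $S$ for all $i>0$. The second is Palais' theorem \cite{Pal} that a connected metrizable Fr\'echet manifold with trivial homotopy groups is contractible.

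A compact family in $\cS'$ lies in the interior of $\{b(x)\le y\le y_0\}\cong\T\times[0,1]$ for some $y_0$, and Hatcher's theorem applies to a horizontal torus in this manifold. Hence $\cS'$ is contractible for $n=3$.

\begin{proof}[Proof of Proposition \ref{flat}]
Call a map $F=(X,Y):\Omega_S\to\T\times\R$ \emph{adapted} if $X=x+\xi$ with $\xi:\Omega_S\to\R^{n-1}$ smooth, $Y=0$ on $B$ and $Y=h$ on $S$. We record $F$ as the pair $(\xi,Y)$, so that the adapted maps form an affine space. An adapted map with positive Jacobian is a diffeomorphism onto $\Sigma$. Indeed, $Y$ has no critical point, so $0<Y<h$ in the interior and $F$ is a covering of $\Sigma$. It has one sheet because $F|_B$ has degree one.

\emph{Step 1: a continuous choice.} Let $S_0$ correspond to $\eta_0$ in some chart. For $\eta$ near $\eta_0$, let $G_S$ be given in this chart by
$$
(x,y)\mapsto\big(x,\ y+\theta(y-\eta_0(x))\,(\eta-\eta_0)(x)\big),
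$$
and by the identity elsewhere. Here $\theta$ is a cut-off function of small support with $\theta(0)=1$. Then $G_S$ is a diffeomorphism from $\Omega_{S_0}$ to $\Omega_S$. Composition with $G_S^{-1}$ shows that the adapted maps with positive Jacobian form a locally trivial bundle over $\cS'$. Its fibre over a horizontal surface is not empty.

We claim that this bundle has a continuous section $S\mapsto F^0_S$. For $n=3$ the base is contractible and paracompact, so the bundle is trivial \cite{D}. For $n=2$, let $Y$ be harmonic with the required boundary values. Let $X$ be the multiple of its harmonic conjugate that has period $L$, normalized so that $\xi$ has zero mean on $B$. Up to a horizontal dilation this is the conformal map of the annulus $\Omega_S$ onto a strip, so its Jacobian is positive up to the boundary. It depends continuously on $S$ by elliptic estimates.

\emph{Step 2: a smooth choice.} The adapted maps with
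$$
\|DF\,(DF_S^0)^{-1}-\mathrm{Id}\|<1\quad\text{throughout }\Omega_S
$$
form a convex set $C_S$, and they all have positive Jacobian. By continuity, each $S_0$ has a neighbourhood in which $F^0_{S_0}\circ G_S^{-1}\in C_S$. For suitable $m\ge3$ and small $r$, this neighbourhood contains the ball $\|\eta-\eta_0\|_{H^m}\le r$. The ball is closed in $\cS'$ since it is bounded in $C^1$. It supports a smooth function with values in $[0,1]$ that depends only on $\|\eta-\eta_0\|^2_{H^m}$ and equals one near $S_0$.

Choose countably many such functions $\gamma_i$, centred at surfaces $S_i$, so that the interiors of the sets $\{\gamma_i=1\}$ cover $\cS'$. Then $\rho_i=\gamma_i\prod_{l<i}(1-\gamma_l)$ is a locally finite partition of unity. The differential of each $\rho_i$ is integration of $\nu$ against a smooth function. With $G_{i,S}$ the map of Step 1 based at $S_i$, set
$$
F_{i,S}=F^0_{S_i}\circ G_{i,S}^{-1},\qquad F_S=\sum_i\rho_i(S)\,F_{i,S}\in C_S .
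$$
This is a diffeomorphism $\Omega_S\to\Sigma$ depending smoothly on $S$.

\emph{Step 3: correction of the volume.} For $S\in\cS$ the function $j=\det D(F_S^{-1})$ has mean one on $\Sigma$. We use Knothe's triangular rearrangement \cite{Kn}. Let $\bar\jmath$ be the mean of $j$ in $Y$. Let $\partial_i^{-1}$ subtract the mean in $X_i$ and then take the primitive of zero mean in $X_i$. For $n=2$ put
$$
K_j(X,Y)=\Big(X+\partial_1^{-1}\bar\jmath,\ \frac1{\bar\jmath}\int_0^Yj\,dY'\Big).
$$
For $n=3$, with $j_1$ the mean of $\bar\jmath$ in $X_2$, put
$$
K_j(X,Y)=\Big(X_1+\partial_1^{-1}j_1,\ X_2+\partial_2^{-1}(\bar\jmath/j_1),\ \frac1{\bar\jmath}\int_0^Yj\,dY'\Big).
$$
In both cases $K_j$ is a diffeomorphism of $\Sigma$ with Jacobian $j$. Therefore $\Phi_S=(K_j\circ F_S)^{-1}$ preserves volume, and it depends smoothly on $S$.

\emph{Step 4: existence of $W^*$.} Call a field on $\Omega$ that depends linearly on $\delta\eta$ \emph{regular} if its $L^2$ product with any smooth field is integration of $\delta\eta$ against a smooth function. We have
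$$
W\delta\eta=\bz+(F_S^{-1})_*\bk,\qquad \bz=-(DF_S)^{-1}\delta F_S,\qquad \bk=-(DK_j)^{-1}\delta K_j ,
$$
and
$$
\delta F_S=\sum_i(\delta\rho_i)\,F_{i,S}-\sum_i\rho_i\,DF_{i,S}\,\big((\delta G_{i,S})\circ G_{i,S}^{-1}\big).
$$
The terms of the first sum are regular by Step 2. Each term of the second is, in the $i$-th chart, a smooth field times the variation of the surface expressed in that chart. It is regular by Fubini's theorem and \eqref{flux}. Hence $\bz$ is regular.

The field $\bk$ is obtained from $\delta j$ by means, primitives and multiplication by smooth functions. By Fubini's theorem, $\int_\Omega\bu\cdot(F_S^{-1})_*\bk=\int_\Sigma\alpha\,\delta j$ for some smooth $\alpha$. Now $\bz=(\delta F_S^{-1})\circ F_S$, so $\delta j=j\,(\dive\bz)\circ F_S^{-1}$, and $\bz$ is tangent to $B$ with normal component $\nu$ on $S$. Thus
$$
\int_\Sigma\alpha\,\delta j=\int_\Omega(\alpha\circ F_S)\dive\bz=\int_S(\alpha\circ F_S)\,\nu\,dS-\int_\Omega\nabla(\alpha\circ F_S)\cdot\bz ,
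$$
and $W\delta\eta$ is regular. Every operation used to produce $W^*\bu$ depends smoothly on $S$ and $\bu\circ\Phi$. This completes the proof.
\end{proof}

\section{Hamiltonian structure for two-dimensional waves}

Let now $n=2$ and $S=\{y=\eta(x)\}$. Write $\bu=(u_1,u_2)$ and $\omega=\partial_xu_2-\partial_yu_1$. Let $d=\eta-b$ be the local depth, whose mean is $h$, and let $\partial^{-1}=\partial_1^{-1}$. We define $\Phi$ by
\begin{equation}\label{XY}
\Phi^{-1}(x,y)=(X,Y)=\Big(x+\frac1h\,\partial^{-1}d,\ \ h\,\frac{y-b}{d}\Big).
\end{equation}
This map preserves area, since $X_x=d/h$, $X_y=0$ and $Y_y=h/d$.

The field $\bw=W\delta\eta$ satisfies $\delta X+\bw\cdot\nabla X=0$, so $w_1=-d^{-1}\partial^{-1}\delta\eta$. It is divergence free and tangent to $B$. With $\nabla^\perp\theta=(\theta_y,-\theta_x)$, it follows that
$$
W\delta\eta=-\nabla^\perp\Big(\frac{y-b}{d}\,\partial^{-1}\delta\eta\Big).
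$$
For any function $\theta$, with both curves oriented by increasing $x$,
\begin{equation}\label{green}
\int_\Omega\bu\cdot\nabla^\perp\theta=\int_\Omega\theta\,\omega+\int_S\theta\,\bu^\flat-\int_B\theta\,\bu^\flat .
\end{equation}
Since $\partial^{-1}$ is skew-symmetric, \eqref{XY} is a flattening over the set of graphs, and
\begin{equation}\label{zeta}
\zeta=\partial^{-1}\Big[(u_1+\eta_xu_2)\big|_{y=\eta}+\frac1{\eta-b}\int_b^\eta(y-b)\,\omega\,dy\Big].
\end{equation}
An element of $\g^*$ is determined by its exterior derivative and its integral over $\{Y=0\}$, and both are arbitrary. So $\mu$ is equivalent to the pair
$$
q=\omega\circ\Phi\in C^\infty(\Sigma),\qquad \Gamma=\int_B\bu^\flat\in\R .
$$

\begin{theorem}\label{plane}
The quantities $\eta$, $\zeta$, $q$, $\Gamma$ are global coordinates on the two-dimensional states whose surface is a graph. The governing equations are equivalent to $\Gamma_t=0$ and
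\begin{equation}\label{ham2}
\eta_t=\vd H\zeta,\qquad\zeta_t=-\vd H\eta,\qquad q_t=q_Y\,\partial_X\vd Hq-q_X\,\partial_Y\vd Hq .
\end{equation}
\end{theorem}

\begin{proof}
The proof of Theorem \ref{main} applies to a flattening over any open subset of $\cS$. Write $\delta H/\delta\mu=\nabla^\perp\Psi$, where $\Psi$ vanishes on $Y=h$ and is constant on $Y=0$. Formula \eqref{green}, applied on $\Sigma$, gives
\begin{equation}\label{pair}
\langle\mu,\nabla^\perp\Psi\rangle=\int_\Sigma\Psi q-\Gamma\,\Psi|_{Y=0},
\end{equation}
and the same with $\delta\mu$ in place of $\mu$. Hence $\delta H/\delta q=\Psi$. The exterior derivative of the third equation in \eqref{ham} is $q_t+\nabla^\perp\Psi\cdot\nabla q=0$, and its integral over $\{Y=0\}$ is $\Gamma_t=0$.
\end{proof}

\begin{remark}
Suppose that $b=0$, $\Gamma=0$ and $\omega$ is constant. Then $\bu=\nabla\varphi-\omega y\,\be_1$, and with $\xi=\varphi|_S$ formula \eqref{zeta} gives Wahl\'en's variable $\zeta=\xi-\frac\omega2\partial^{-1}\eta$. In terms of $(\eta,\xi)$, the system \eqref{ham2} becomes
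$$
\eta_t=\vd H\xi,\qquad \xi_t=-\vd H\eta+\omega\,\partial^{-1}\eta_t .
$$
Up to a constant, $-\partial^{-1}\eta_t$ is the trace of the stream function on $S$. This is the nearly-Hamiltonian system of \cite[Theorem 1]{CIP}.
\end{remark}

\begin{remark}
For $b=0$ the flattening \eqref{XY} commutes with horizontal translations, so that $\be_1=W(-\eta_x)+\Phi_*\be_1$. By \eqref{pair} the horizontal momentum is
$$
I=\int_\Omega u_1=\int_0^L\eta\,\zeta_x\,dx+\int_\Sigma(Y-h)\,q+h\Gamma .
$$
Its Hamiltonian vector field is $-(\eta_x,\zeta_x,q_X)$. The steady waves of speed $c$ are therefore exactly the equilibria of \eqref{ham2} with $H$ replaced by $H-cI$. This extends \cite[Theorem 2]{CIP} to arbitrary vorticity.
\end{remark}

The operator in \eqref{ham2} still depends on $q$. For monotone vorticity this dependence can be removed. Fix $\Gamma$ and two numbers $\lambda_0\ne\lambda_1$, and consider the flows with
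\begin{equation}\label{class}
\omega=\lambda_0\ \text{ on }B,\qquad\omega=\lambda_1\ \text{ on }S,\qquad\omega_y\ne0\ \text{ in }\Omega .
\end{equation}
The motion preserves the first two conditions, and the third is open. We describe $q$ by its level lines:
$$
q(X,Z(X,s))=\lambda_0+s(\lambda_1-\lambda_0),\qquad 0\le s\le1 .
$$
Here $Z$ is an arbitrary smooth function with $Z_s>0$, $Z(X,0)=0$ and $Z(X,1)=h$.

\begin{theorem}\label{mono}
For flows satisfying \eqref{class}, the governing equations are equivalent to the Hamiltonian system with constant operator
$$
\eta_t=\vd H\zeta,\qquad\zeta_t=-\vd H\eta,\qquad Z_t=\frac1{\lambda_1-\lambda_0}\,\partial_X\vd HZ .
$$
\end{theorem}

\begin{proof}
We have $\delta q=-q_Y\,\delta Z$, $q_X=-q_YZ_X$ and $q_YZ_s=\lambda_1-\lambda_0$. With $\Psi=\delta H/\delta q$,
$$
\int_\Sigma\Psi\,\delta q=-(\lambda_1-\lambda_0)\int_0^1\!\!\int_0^L\Psi(X,Z)\,\delta Z\,dX\,ds ,
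$$
so that $\delta H/\delta Z=-(\lambda_1-\lambda_0)\Psi(X,Z)$. The third equation of \eqref{ham2} becomes
$$
Z_t=-q_t/q_Y=-\Psi_X-\Psi_YZ_X=-\partial_X\big[\Psi(X,Z)\big]. \qedhere
$$
\end{proof}

\section{The obstruction to a canonical formulation}

We return to $n\in\{2,3\}$, take $b=0$, and ask whether some change of variables makes the operator constant for all flows near the state of rest. The bracket \eqref{bracket} cannot be made constant there, since its last term vanishes at $\mu=0$ but not nearby. This leaves open the possibility of another bracket with another Hamiltonian, and we allow for both.

Let $\tilde V$ be a smooth vector field on an open subset of a Fr\'echet space $\tilde E$. We say that $\tilde V$ is \emph{Hamiltonian with constant operator} if
\begin{equation}\label{const}
\tilde V(f)=J\,dK(f)\qquad\text{for all }f .
\end{equation}
Here $K$ is a smooth function, and $J:\cF\to\tilde E$ is a linear map with $a(Ja')=-a'(Ja)$. Its domain $\cF$ is a space of continuous linear functionals that separates the points of $\tilde E$ and contains every $dK(f)$. We do not require $J$ to be continuous or invertible. The definition covers canonical systems, Hamiltonian systems for a constant weak symplectic form, and the systems $f_t=J\operatorname{grad}K(f)$ on spaces of smooth functions considered in \cite{CIP}.

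\begin{theorem}\label{nogo}
Let $n\in\{2,3\}$, $b=0$, $g>0$ and $\sigma\ge0$. No smooth diffeomorphism from a neighbourhood of the state of rest in the space of states onto an open subset of a Fr\'echet space transforms the governing equations into a Hamiltonian system with constant operator.
\end{theorem}

\begin{proof}
\emph{Step 1: expansion at rest.} Composing the flattening with a fixed diffeomorphism of $\Sigma$, we may assume that $\Phi$ is the identity when $\eta=h$. Then $f=(\eta-h,\zeta,\mu)$ ranges over a neighbourhood of $0$ in a Fr\'echet space $E$, and \eqref{ham} reads $f_t=V(f)$ with $V$ smooth. Put $A=DV(0)$. The kinetic energy is quadratic in $(\zeta,\mu)$, so by \eqref{derivs}
$$
A(\dot\eta,\dot\zeta,\dot\mu)=\big(\dot\bu\cdot\be_y|_{y=h},\ -(g-\sigma\Delta)\dot\eta,\ 0\big),
$$
where $\dot\bu$ is the velocity field of the state $(h,\dot\zeta,\dot\mu)$. If $\dot\mu=0$, the first component is $|\nabla|\tanh(h|\nabla|)\dot\zeta$. Hence $A$ maps $E$ into $E_1=\{\mu=0\}$ and is bijective on $E_1$. Thus $E=E_0\oplus E_1$ with $E_0=\ker A$.

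The space $E_0$ consists of the states with a flat surface and $\bu\in\g$, and we identify it with $\g$. Let $\pi$ be the projection onto $E_0$ along $E_1$. For a state in $E_0$ we have $\delta H/\delta\mu=\bu$. So the third equation of \eqref{ham} gives, for $u,v\in E_0=\g$,
$$
Q(u,v):=\pi D^2V(0)(u,v)=-\mathbb P(u\cdot\nabla v+v\cdot\nabla u),
$$
where $\mathbb P$ is the Helmholtz projection onto $\g$.

Suppose that a diffeomorphism $\Xi$ transforms $V$ into a field $\tilde V$ satisfying \eqref{const}. Composing with an affine isomorphism, we may assume that $\tilde E=E$, $\Xi(0)=0$ and $D\Xi(0)=\mathrm{Id}$. Then $D\tilde V(0)=A$. Put $V_2=D^2\tilde V(0)$. Differentiating $\tilde V\circ\Xi=D\Xi\cdot V$ twice in directions $u,v\in E_0$ gives
$$
V_2(u,v)=D^2V(0)(u,v)-A\,D^2\Xi(0)(u,v).
$$
Therefore
\begin{equation}\label{V2}
V_2(u,v)=Q(u,v)+Ar\qquad\text{for some }r=r(u,v)\in E_1 .
\end{equation}

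\emph{Step 2: a trilinear form on $\g$.} By \eqref{const}, for all $f,f'$ near $0$ and all $a\in\cF$,
$$
dK(f)\tilde V(f')+dK(f')\tilde V(f)=0,\qquad a(\tilde V(f))=-dK(f)Ja .
$$
Put $K_m=D^mK(0)$. Differentiating these identities at $f=f'=0$, we obtain for all vectors in $E$
\begin{gather}
K_2(u,Av)+K_2(v,Au)=0,\label{k1}\\
K_3(u,v,Aw)+K_2(w,V_2(u,v))=0,\label{k2}\\
K_3(u,v,V_2(u',v'))+K_3(u',v',V_2(u,v))=0,\label{k3}\\
a(Aw)=-K_2(w,Ja),\qquad a(V_2(u,v))=-K_3(u,v,Ja).\label{k4}
\end{gather}
Since $E_1=AE$, \eqref{k1} shows that $K_2(E_0,E_1)=0$. So \eqref{V2} and \eqref{k2} give
\begin{equation}\label{k5}
K_3(u,v,Aw)=-K_2(w,Ar(u,v))\qquad\text{for }u,v\in E_0,\ w\in E_1 .
\end{equation}
Let $\tau$ be the restriction of $K_3$ to $E_0=\g$. It is symmetric and continuous. We claim that
\begin{gather}
\tau(u,v,Q(u',v'))=-\tau(u',v',Q(u,v)),\label{t1}\\
\tau(u,v,\cdot)=0\quad\Longrightarrow\quad Q(u,v)=0 .\label{t2}
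\end{gather}
For \eqref{t1}, insert \eqref{V2} into \eqref{k3} and write $r'=r(u',v')$. By \eqref{k5} the terms not involving $Q$ add up to $-K_2(r',Ar)-K_2(r,Ar')$, which vanishes by \eqref{k1}.

For \eqref{t2}, let $a\in\cF$ and write $Ja=e+Aw$ with $e\in E_0$ and $w\in E_1$. If $\tau(u,v,e)=0$, then \eqref{k4} and \eqref{k5} give $a(Q(u,v)+Ar)=K_2(w,Ar)$. On the other hand, \eqref{k4} and \eqref{k1} give $a(Ar)=-K_2(r,Aw)=K_2(w,Ar)$. So $a(Q(u,v))=0$ for all $a\in\cF$, which proves \eqref{t2}. By multilinearity, the same arguments apply to complex-valued fields.

\emph{Step 3: no such form exists.} Let $\be_i\in\g$ be the horizontal unit fields, so that $Q(\be_i,f)=-\partial_if$. Define the symmetric form $s(f,f')=\tau(\be_1,f,f')$. By \eqref{t1},
\begin{equation}\label{s1}
s(f,Q(u,f'))=\tau(u,f',\partial_1f).
\end{equation}
Taking $u=\be_1$ gives $s(\partial_1f,f')+s(f,\partial_1f')=0$. Hence $s$ vanishes on two Fourier modes in $x_1$ unless their frequencies are opposite.

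Let $k=2\pi/L$, and let $f$ and $f'$ have $x_1$-frequencies $k$ and $-k$. Adding \eqref{s1} to the same identity with $f$ and $f'$ exchanged, we get
\begin{equation}\label{s2}
s(Q(u,f),f')+s(f,Q(u,f'))=0\qquad\text{for all }u\in\g .
\end{equation}
If $n=3$, the choice $u=\be_2$ shows that the $x_2$-frequencies must also be opposite for $s(f,f')$ to be non-zero.

Let $\cG$ be the inverse of $k^2-\partial_y^2$ on $[0,h]$ with Dirichlet conditions. For $p\in C^\infty[0,h]$, let $p^\pm$ be the flow in the $(x_1,y)$-plane with stream function $(\cG p)e^{\pm ikx_1}$. Its vorticity is $p\,e^{\pm ikx_1}$. If $n=3$, put also $p^\circ=p(y)e^{-ikx_1}\be_2$. Every element of $\g$ that has $x_1$-frequency $-k$ and is independent of $x_2$ is a sum of fields of the types $p^-$ and $p^\circ$. For a shear flow $u=U(y)\be_1$, the vorticity equation and a direct computation give
$$
Q(u,p^\pm)=\mp ik\,(Up+U''\cG p)^\pm,\qquad Q(u,p^\circ)=ik\,(Up)^\circ .
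$$
Write $s_1(p,\phi)=s(p^+,\phi^-)$ and, if $n=3$, $s_2(p,\phi)=s(p^+,\phi^\circ)$. Then \eqref{s2} becomes
\begin{equation}\label{s3}
\begin{aligned}
s_1(Up+U''\cG p,\phi)&=s_1(p,U\phi+U''\cG\phi),\\
s_2(Up+U''\cG p,\phi)&=s_2(p,U\phi).
\end{aligned}
\end{equation}
For $U=y$ this says that $s_i(yp,\phi)=s_i(p,y\phi)$. Polynomials are dense in $C^\infty[0,h]$, so $s_i(p,\phi)=\Lambda_i(p\phi)$ with $\Lambda_i=s_i(\cdot,1)$. Now \eqref{s3} reduces to
$$
\Lambda_1\big(U''(\phi\,\cG p-p\,\cG\phi)\big)=0,\qquad\Lambda_2(U''\phi\,\cG p)=0 ,
$$
where $U''$ is an arbitrary smooth function.

Take $p=\sin(\pi y/h)$ and $\phi=\sin(2\pi y/h)$. These are eigenfunctions of $\cG$ with distinct non-zero eigenvalues. With $p_0=p\phi$ we obtain $\Lambda_i(p_0U'')=0$ for all $U$, that is, $s_i(p_0,\cdot)=0$. Thus $s(p_0^+,\cdot)$ vanishes on every horizontal Fourier mode, and by continuity on all of $\g$. By \eqref{t2},
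$$
0=Q(\be_1,p_0^+)=-ik\,p_0^+ .
$$
Since $p_0\ne0$, this is a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{nogo} concerns invertible changes of variables on a full neighbourhood of rest. It does not exclude redundant variables such as Clebsch potentials, or constant operators on special classes of flows, such as those of constant vorticity or those in Theorem \ref{mono}. We do not know whether every single isovortical class carries canonical coordinates. By Theorem \ref{main}, it would suffice to find them on the coadjoint orbits in $\g^*$, a problem in which the free surface no longer appears.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BO}
T.~B.~Benjamin and P.~J.~Olver, Hamiltonian structure, symmetries and conservation laws for water waves, {\it J. Fluid Mech.} {\bf 125} (1982), 137--185.

\bibitem{BMM}
M.~Berti, A.~Maspero, and F.~Murgante, Hamiltonian Birkhoff normal form for gravity-capillary water waves with constant vorticity: almost global existence, arXiv:2212.12255.

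\bibitem{CL}
A.~Castro and D.~Lannes, Well-posedness and shallow-water stability for a new Hamiltonian formulation of the water waves equations with vorticity, {\it Indiana Univ. Math. J.} {\bf 64} (2015), 1169--1270.

\bibitem{CIM}
A.~Constantin, R.~I.~Ivanov, and C.~I.~Martin, Hamiltonian formulation for wave-current interactions in stratified rotational flows, {\it Arch. Ration. Mech. Anal.} {\bf 221} (2016), 1417--1447.

\bibitem{CIP}
A.~Constantin, R.~I.~Ivanov, and E.~M.~Prodanov, Nearly-Hamiltonian structure for water waves with constant vorticity, {\it J. Math. Fluid Mech.} {\bf 10} (2008), 224--237.

\bibitem{CB}
C.~Cotter and O.~Bokhove, Variational water-wave model with accurate dispersion and vertical vorticity, {\it J. Engrg. Math.} {\bf 67} (2010), 33--54.

\bibitem{Cr}
W.~Craig, On the Hamiltonian for water waves, arXiv:1612.08971.

\bibitem{CS}
W.~Craig and C.~Sulem, Numerical simulation of gravity waves, {\it J. Comput. Phys.} {\bf 108} (1993), 73--83.

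\bibitem{D}
A.~Dold, Partitions of unity in the theory of fibrations, {\it Ann. of Math.} {\bf 78} (1963), 223--255.

\bibitem{Ham}
R.~S.~Hamilton, The inverse function theorem of Nash and Moser, {\it Bull. Amer. Math. Soc.} {\bf 7} (1982), 65--222.

\bibitem{Hat}
A.~Hatcher, Spaces of incompressible surfaces, arXiv:math/9906074; based on {\it Topology} {\bf 15} (1976), 343--347, and {\it Ann. of Math.} {\bf 117} (1983), 553--607.

\bibitem{II}
D.~Ionescu-Kruse and R.~Ivanov, Nonlinear two-dimensional water waves with arbitrary vorticity, arXiv:2409.00446.

\bibitem{Kn}
H.~Knothe, Contributions to the theory of convex bodies, {\it Michigan Math. J.} {\bf 4} (1957), 39--52.

\bibitem{KM}
A.~Kriegl and P.~W.~Michor, {\it The Convenient Setting of Global Analysis}, Amer. Math. Soc., Providence, RI, 1997.

\bibitem{LMMR}
D.~Lewis, J.~Marsden, R.~Montgomery, and T.~Ratiu, The Hamiltonian structure for dynamic free boundary problems, {\it Physica D} {\bf 18} (1986), 391--404.

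\bibitem{MMR}
R.~Montgomery, J.~Marsden, and T.~Ratiu, Gauged Lie--Poisson structures, {\it Contemp. Math.} {\bf 28} (1984), 101--114.

\bibitem{MV}
P.~J.~Morrison and J.~Vanneste, Weakly nonlinear dynamics in noncanonical Hamiltonian systems with applications to fluids and plasmas, arXiv:1512.07230.

\bibitem{Pal}
R.~S.~Palais, Homotopy theory of infinite dimensional manifolds, {\it Topology} {\bf 5} (1966), 1--16.

\bibitem{Pas}
S.~Pasquali, Two-dimensional water waves with constant vorticity and general bottom topography, arXiv:2505.05430.

\bibitem{Ri}
A.~Riquier, A Hamiltonian description of overturning water waves, arXiv:2612.06441.

\bibitem{RW}
A.~Rouhi and J.~Wright, Hamiltonian formulation for the motion of vortices in the presence of a free surface for ideal flow, {\it Phys. Rev. E} {\bf 48} (1993), 1850--1865.

\bibitem{V}
M.~A.~Virasoro, Variational principle for two-dimensional incompressible hydrodynamics and quasigeostrophic flows, {\it Phys. Rev. Lett.} {\bf 47} (1981), 1181--1183.

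\bibitem{W}
E.~Wahl\'en, A Hamiltonian formulation of water waves with constant vorticity, {\it Lett. Math. Phys.} {\bf 79} (2007), 303--315.

\bibitem{Z}
V.~E.~Zakharov, Stability of periodic waves of finite amplitude on the surface of a deep fluid, {\it J. Appl. Mech. Tech. Phys.} {\bf 9} (1968), 190--194.

\bibitem{ZP}
V.~E.~Zakharov and L.~I.~Piterbarg, Canonical variables for Rossby waves and plasma drift waves, {\it Phys. Lett. A} {\bf 126} (1988), 497--500.

\end{thebibliography}

\end{document}
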